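\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Conformally recurrent manifolds]{The local structure of\\ conformally recurrent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally and in every signature, the pseudo-Riemannian manifolds with nonzero recurrent Weyl tensor that are not locally symmetric. We also prove that an essentially conformally symmetric four-manifold is never compact, while compact non-Ricci-recurrent ones exist in every higher dimension.
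\end{abstract}

\maketitle

\section*{Introduction}
This paper extends the local classification of metrics with parallel Weyl tensor to those with recurrent Weyl tensor, and settles two existence questions for compact manifolds.

We call a pseudo-Riemannian manifold of dimension $n\ge4$ \emph{conformally recurrent} \cite{AM} if its Weyl tensor $W$ has no zeros and $\nabla W=\theta\otimes W$ for some $1$-form $\theta$. If $\theta=0$ and the metric is not locally symmetric, the manifold is \emph{essentially conformally symmetric}, or \emph{ECS}. A conformally recurrent manifold carries the null parallel \emph{Olszak distribution} $\D$, of dimension $d\in\{0,1,2\}$.

For $\theta=0$, Derdzinski and Roter found the local structure when $d=2$ in \cite{DR07}, and when $d=1$ in \cite[Theorem 4.1]{DR09}. We remove the hypothesis $\theta=0$, and impose no condition on $d$, on the signature, or on the point. Theorem~\ref{high} states that, for $n\ge5$, four explicit families exhaust all conformally recurrent metrics which are not locally symmetric. Theorem~\ref{four} covers $n=4$.

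Several parts of this picture were known. Roter \cite{R82} studied the Ricci-recurrent case. For $d=2$ and $n\ge5$, Olszak \cite{O} showed that $\theta$ is closed, that $\D$ contains $\theta$ and the image of the Ricci tensor, and that the metric is locally conformal to one with parallel Weyl tensor. Mantica and Molinari \cite{MM} obtained an algebraic form of $W$ for non-null $\theta$, and splitting results when $W$ is non-null. Galaev \cite{G} treated indecomposable Lorentzian metrics; see Remark~\ref{gal}. Dimension four has been analyzed with spinors \cite{ML,PP,C}. The new part of the classification is thus Theorem~\ref{high}, and Theorem~\ref{four} is included to complete the range of dimensions.

Compact ECS manifolds exist in all dimensions $n\ge5$ \cite{DR10,DTnew}. For $n=4$ they were ruled out in Lorentzian signature in \cite{DR08}, and whenever $d=1$ in \cite[Corollary F]{DTmet}. The case $d=2$ remained open \cite[Section 1]{T}. Theorem~\ref{nocpt} excludes all cases at once, so that \emph{compact ECS manifolds of dimension $n$ exist if and only if $n\ge5$}.

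The compact examples of \cite{DR10,DTnew,DThom} are quotients of Roter's plane waves \cite{R74}. They are therefore \emph{Ricci-recurrent}: the Ricci tensor and each of its covariant derivatives are pointwise linearly dependent. See also \cite{DTrr}. Theorem~\ref{cpt} uses our normal form for $d=2$ to produce compact ECS manifolds without this property, in every dimension and signature where they are possible.

\section{Preliminaries}
Manifolds are connected, and all objects are smooth. We use the metric $g$ to identify vectors with $1$-forms, symmetric $2$-tensors with self-adjoint endomorphisms, and $2$-forms with skew-adjoint ones, so that $(a\wedge b)y=g(a,y)b-g(b,y)a$. We write $a^2=a\otimes a$ and $a\odot b=a\otimes b+b\otimes a$. In formulas for metrics, $dt\,ds$ means $(dt\odot ds)/2$.

As in \cite{DR09}, $R(X,Y)=\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]}$, and $\wedge$ also denotes the product of forms valued in forms. For symmetric $2$-tensors $h,k$ this gives $(h\wedge k)(X,Y)=hX\wedge kY+kX\wedge hY$. In particular,
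\begin{equation}\label{uuh}
(u^2\wedge h)(X,Y)=u\wedge h\bigl(g(u,X)Y-g(u,Y)X\bigr),
\end{equation}
and $u^2\wedge e^2=(u\wedge e)\otimes(u\wedge e)$. We have $R=W+g\wedge P$, where $(n-2)P$ is the Schouten tensor. The symbol $\equiv$ means equality modulo tensors $g\wedge B$ with $B$ symmetric. Thus $W$ is the only traceless curvature tensor with $W\equiv R$.

The metric $\tilde g=z^{-2}g$ has $\tilde W=z^{-2}W$ and
\begin{equation}\label{conf}
\begin{aligned}
\tilde\nabla_XY&=\nabla_XY-z^{-1}[dz(X)Y+dz(Y)X-g(X,Y)\nabla z],\\
\tilde P&=P+z^{-1}\nabla dz-\tfrac12z^{-2}g(\nabla z,\nabla z)\,g.
\end{aligned}
\end{equation}

On a conformally recurrent manifold the line $\R W$ is parallel. Hence every subspace of a tensor space determined by $g$ and $\R W$ forms a parallel subbundle, and is preserved by the operators $R(X,Y)$. We also use the local de Rham--Wu theorem \cite{Wu}: a nondegenerate parallel distribution is, locally, tangent to a factor of a product metric.

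Let $V$ be a vector space of dimension $n-2$ with a pseudo-Euclidean inner product $\ip{\,}{}$, and let $\gamma$ be the corresponding flat metric. A function $\kappa(t,v)$ defines, on an open subset of $\R^2\times V$, the metric
\begin{equation}\label{pp}
g=\kappa\,dt^2+dt\,ds+\gamma .
\end{equation}
Denote by $\operatorname{grad}\kappa$ and $\kappa''$ the gradient and Hessian of $\kappa$ in the variable $v$, and by $\kappa''_0$ the traceless part of $\kappa''$. The form $dt$ is null and parallel, and
\begin{equation}\label{ppc}
\begin{gathered}
\nabla d\ip{e}{v}=\tfrac12\ip{e}{\operatorname{grad}\kappa}\,dt^2\quad\text{for }e\in V,\\
R=-\tfrac12\,dt^2\wedge\kappa'',\qquad W=-\tfrac12\,dt^2\wedge\kappa''_0 .
\end{gathered}
\end{equation}
So $dt^2\wedge A$ is parallel for every constant symmetric tensor $A$ on $V$. Consequently,
\begin{equation}\label{pprec}
\text{\eqref{pp} is conformally recurrent if and only if }\kappa''_0=2\varphi A,
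\end{equation}
with a function $\varphi$ without zeros and a constant $A\ne0$.

The next lemma is classical, cf.\ \cite{Wa}.

\begin{lemma}\label{wave}
Let $u\neq0$ be a null parallel vector field such that $R(y,y')=0$ for all $y,y'\in u^\perp$. Near any point, $g$ has the form \eqref{pp} with $dt=u$. One may arrange that $v=0$ at that point, and that $\kappa$ and $\operatorname{grad}\kappa$ vanish wherever $v=0$.
\end{lemma}
\begin{proof}See Appendix II.\end{proof}

We always take the domain in Lemma~\ref{wave} to be convex. Then $\kappa$ is determined by $\kappa''$.

\section{The Olszak distribution}
Let $W\ne0$ be an algebraic Weyl tensor. Its Olszak space $\D$ consists of the vectors $u$ with $u\wedge W=0$, that is, $u\wedge W(X,Y)=0$ for all $X,Y$. The following facts are known \cite{O,DTcor}.

\begin{lemma}\label{ols}
If $0\ne u\in\D$, then $u$ is null and $W=u^2\wedge h$, where $hu=0$ and $h$ induces a nonzero traceless self-adjoint endomorphism $A$ of $E=u^\perp/\R u$. If $\rank A\ge2$, then $d=1$. If $\rank A=1$, then $\D$ is a null plane and $W=\pm\,\omega\otimes\omega$, with $\omega$ spanning $\Lambda^2\D$.
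\end{lemma}
\begin{proof}
Choose $u'$ with $g(u,u')=1$, proportional to $u$ if $u$ is not null. Put $h=W(u',\cdot,u',\cdot)$, so that $hu'=0$. Since $W$ vanishes when either pair of arguments lies in $u^\perp$, we have $W=u^2\wedge h$. Contraction gives $g(u,u)h+(\tr h)u^2=u\odot hu$.

For non-null $u$ we would have $hu=0$, then $h=0$ on $u^\perp$, and so $W=0$. Thus $u$ is null and $2hu=(\tr h)u$. Pairing with $u'$ gives $\tr h=0$ and $hu=0$.

By \eqref{uuh}, the image of $W$ is $u\wedge A(E)$, and $\D$ is the intersection of the planes of the nonzero $2$-forms in this image. If $\rank A=1$, then $A=\pm e^2$, with $e$ null because $\tr A=0$, and we set $\omega=u\wedge e$.
\end{proof}

The case $d=0$ requires a larger space. Let $\Theta$ consist of the vectors $u$ such that $u\wedge W=g\wedge C$ for some $2$-form $C$ valued in $1$-forms, the cyclic sum of which is zero. Clearly $\D\subset\Theta$. On a conformally recurrent manifold the second Bianchi identity reads
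\begin{equation}\label{bia}
\theta\wedge W=g\wedge d^\nabla\!P .
\end{equation}
Hence \emph{$\Theta$ is a parallel distribution containing $\theta$}.

\begin{lemma}\label{alg}
Let $n\ge5$ and $u\ne0$.
\begin{enumerate}
\item[(a)] If $g\wedge C=0$ for a $2$-form $C$ valued in $1$-forms, then $C=0$.
\item[(b)] If $u\in\Theta$, then $W\equiv u^2\wedge h$ for some symmetric $h$.
\item[(c)] $u^2\wedge h\equiv0$ if and only if $h$ is a multiple of $g$ on $u^\perp$.
\item[(d)] If $u,e\in\Theta$ are linearly independent, then $\dim\Theta=2$ and $W\equiv c\,u^2\wedge e^2$ with $c\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix I.\end{proof}

\section{The case $n\ge5$}
With $V$ and $\gamma$ as in \eqref{pp}, a nonzero vector $e\in V$ defines the function $r=\ip{e}{v}$. We consider four families of metrics.
\begin{enumerate}
\item[(A)] The product of a surface of Gaussian curvature $K$ and an $(n-2)$-dimensional manifold of constant curvature $c$, where $K+c$ has no zeros.
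\item[(B)] The metric \eqref{pp} with
\[\kappa=f(t)\ip{v}{v}+\varphi(t)\ip{Av}{v},\]
where $A$ is traceless and self-adjoint, $\rank A\ge2$, and $\varphi$ has no zeros.
\item[(C)] The metric \eqref{pp} with
\[\kappa=f(t)\ip{v}{v}+H(t,r),\]
where $\ip ee\ne0$ and $H_{rr}$ has no zeros.
\item[(D)] The metric
\[z(t,r)^2\,\bigl[H(t,r)\,dt^2+dt\,ds+\gamma\bigr],\]
where $\ip ee=0$, $z>0$, and $H_{rr}$ has no zeros.
\end{enumerate}
The functions and signatures are otherwise arbitrary.

\begin{theorem}\label{high}
For $n\ge5$, the metrics {\rm(A), (B), (C), (D)} are conformally recurrent, with $d=0,1,1,2$ respectively. Their Weyl tensor is parallel if and only if $K$, $\varphi$, $H_{rr}$ or $z^{-4}H_{rr}$, respectively, is constant.

Conversely, let $(M,g)$ be conformally recurrent, of dimension $n\ge5$, and suppose that $d\ge1$ or that $g$ is not locally symmetric. Then every point has a neighborhood isometric to an open subset of a manifold of one of these four types.
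\end{theorem}

The proof occupies Section~\ref{pfh}.

\begin{remark}
If $\theta=0$ and $d=1$, with any $n\ge4$, the function $\varphi$ in Lemma~\ref{done} below is constant. Equation \eqref{cod} then gives (B) with $\varphi=1$. This special case is \cite[Theorem 4.1]{DR09}, with the correction $\rank A\ge2$ made in \cite{DTcor}.
\end{remark}

\begin{remark}
In all four families, $W$ is a function times a parallel tensor. Thus $d\theta=0$ on every conformally recurrent manifold with $n\ge5$.
\end{remark}

\begin{remark}\label{gal}
The Lorentzian list in the arXiv version of \cite[Theorem 3]{G} contains only metrics \eqref{pp} with $\kappa$ quadratic in $v$, and has to be supplemented by (C). For example, let $\gamma$ be positive definite and $\kappa=\ip vv+\exp r$. The operators $R(X,Y)$ span $dt\wedge V$, so the metric is locally indecomposable. It is not on that list, since $R$ is not parallel along $\Ker dt$.
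\end{remark}

\section{The case $n=4$}
Let $\Sc$ denote the scalar curvature, and $W^\pm$ the self-dual and anti-self-dual parts of $W$. In dimension four there are five families.
\begin{enumerate}
\item[(a)] Products of two surfaces, with $\Sc\ne0$ everywhere.
\item[(b)] Real parts of holomorphic metrics on complex surfaces, with $\Sc\ne0$ everywhere.
\item[(c)] K\"ahler metrics of any signature, and para-K\"ahler metrics, with $W^-=0$ and $\Sc\ne0$ everywhere. The orientation is the one making the K\"ahler form self-dual.
\item[(d)] The metrics \eqref{pp} with $\kappa''_0\ne0$ everywhere, such that either $\kappa=H_1(t,v^1)+H_2(t,v^2)$ in orthonormal coordinates on $V$, or $V=\C$, $\gamma=\operatorname{Re}dv^2$ and $\kappa=\operatorname{Re}H(t,v)$ with $H$ holomorphic in $v$.
\item[(e)] The metrics $2\,dx^idp_i+Q_{ij}\,dx^idx^j$, where $i,j\in\{1,2\}$, on open sets where $W\ne0$, with
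\[Q_{ij}=p_iT_j^kp_k+p_jT_i^kp_k-2\Gamma_{ij}^kp_k+\Phi_{ij}.\]
Here $T,\Gamma,\Phi$ depend only on $x^1,x^2$, the last two are symmetric in $i,j$, $\tr T=0$, and
\begin{equation}\label{tcond}
\begin{gathered}
\partial_1T_2^k-\partial_2T_1^k+\Gamma_{1l}^kT_2^l-\Gamma_{2l}^kT_1^l=0,\\
\partial_1\Gamma_{2j}^j-\partial_2\Gamma_{1j}^j=\Phi_{2k}T_1^k-\Phi_{1k}T_2^k .
\end{gathered}
\end{equation}
\end{enumerate}

\begin{theorem}\label{four}
The metrics {\rm(a)--(e)} are conformally recurrent. Conversely, a conformally recurrent four-manifold is locally of type {\rm(a), (b)} or {\rm(c)} if $d=0$, of type {\rm(d)} if $d=1$, and of type {\rm(e)} if $d=2$.
\end{theorem}

This is proved in Section~\ref{pff}. Family (c) is the familiar class of Bochner-flat surfaces with nonzero scalar curvature, for which we do not give coordinates.

\section{Proof of Theorem~\ref{high}}\label{pfh}
We first check the models. In (A), let $g_1,g_2$ be the factor metrics. Since $g_2=g-g_1$,
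\[2R=Kg_1\wedge g_1+c\,g_2\wedge g_2\equiv(K+c)\,g_1\wedge g_1 .\]
By Lemma~\ref{alg}(c), $W$ is $K+c$ times a nonzero parallel tensor. The null space $\D$ is invariant under the product of the full orthogonal groups of the two factors, and so $\D=0$.

For (B) and (C) the claims follow from \eqref{ppc}, \eqref{pprec} and Lemma~\ref{ols}. In (D), the forms $dt$ and $dr$ are parallel for the metric in brackets, by \eqref{ppc}. Hence \eqref{conf} shows that $\omega=z^3dt\wedge dr$ is parallel for (D), and
\begin{equation}\label{wd}
W=-\tfrac12z^{-4}H_{rr}\,\omega\otimes\omega .
\end{equation}
This proves the first part of the theorem.

The converse rests on two lemmas, valid for all $n\ge4$.

\begin{lemma}\label{line}
Let $u$ span a null parallel line bundle, and let $R=u^2\wedge h+g\wedge B$ with $h,B$ symmetric. Then $B=-cg+u\odot b$, with $g(b,u)=2c$. For $y,y'\in u^\perp$,
\begin{equation}\label{ryy}
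R(y,y')=-2c\,y\wedge y'+u\wedge[g(b,y)y'-g(b,y')y].
\end{equation}
At points where $c=0$ we also have, for any $u'$ with $g(u,u')=1$,
\begin{equation}\label{ruy}
R(u',y)=u\wedge hy+g(b,y)\,u'\wedge u+[b+g(b,u')u]\wedge y .
\end{equation}
\end{lemma}
\begin{proof}
As $R(X,Y)u\in\R u$, pair symmetry gives $R(u,y)=0$ for $y\in u^\perp$. By \eqref{uuh} this means $u\wedge By+Bu\wedge y=0$. So $Bu$ lies in the span of $u$ and $y$ whenever $y\in u^\perp\smallsetminus\R u$. Therefore $Bu=cu$ for some $c$, and $By+cy\in\R u$.

Thus $B+cg$ vanishes on $u^\perp\times u^\perp$, and equals $u\odot b$ for some $b$. Applying it to $u$, we get $g(b,u)=2c$. Both formulas now follow from \eqref{uuh}.
\end{proof}

\begin{lemma}\label{done}
A conformally recurrent metric with $d=1$ has, locally, the form described in Lemma~\ref{wave}, with $\kappa''=2F\,\mathrm{Id}+2\varphi A$. Here $F,\varphi$ are functions of $(t,v)$, $\varphi$ has no zeros, and $A$ is constant and traceless, with $\rank A\ge2$.
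\end{lemma}
\begin{proof}
Take $u,h,E,A$ from Lemma~\ref{ols}, and apply Lemma~\ref{line} with $B=P$. We claim that $c=0$ and $b\in\R u$ at every point.

The endomorphism $N$ of $E$ induced by any $R(X,Y)$ satisfies $[N,A]\in\R A$. If $c\ne0$, these $N$ span $\mathfrak{so}(E)$, by \eqref{ryy}. If $c=0$, then $b\in u^\perp$, and by \eqref{ruy} they include $b\wedge y$ for all $y\in E$. So, should the claim fail, there would be a nonzero $a\in E$ and a linear form $\lambda$ on $E$ with
\[[a\wedge y,A]=Aa\odot y-Ay\odot a=\lambda(y)A\qquad\text{for all }y\in E.\]
We show that this forces $\rank A\le1$, contradicting $d=1$.

If $\lambda\ne0$, then $A=[N,A]$ for some $N$. All powers of $A$ are then traceless, and $A$ is nilpotent. This settles the case $\lambda\neq0$, $\dim E=2$.

In all other cases $\Ker\lambda$ contains some $y\notin\R a$. Unique factorization of polynomials, applied to $Aa\odot y=Ay\odot a$, gives $Aa=ka$ with $k\in\R$. The same equation then yields $A=k$ on all of $\Ker\lambda$. Finally, $k=0$, by tracelessness if $\lambda=0$ and by nilpotency if $\lambda\ne0$. Thus $\rank A\le1$, and the claim follows.

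Now $P$ is a multiple of $u^2$, so that $R(X,Y)u=0$, and $R(y,y')=0$ for $y,y'\in u^\perp$. We may therefore rescale $u$, locally, to be parallel. Lemma~\ref{wave} and \eqref{pprec} complete the proof.
\end{proof}

From now on $n\ge5$.

\subsection*{The case $d=1$}
In Lemma~\ref{done}, symmetry of the third derivatives of $\kappa$ gives
\begin{equation}\label{cod}
F_XY-F_YX+\varphi_XAY-\varphi_YAX=0\qquad(X,Y\in V),
\end{equation}
with subscripts denoting directional derivatives. Thus $\operatorname{grad}F=0$ wherever $\operatorname{grad}\varphi=0$. If this happens everywhere, $F$ and $\varphi$ are functions of $t$, and we obtain (B).

Otherwise, consider any point where $e=\operatorname{grad}\varphi\ne0$. Since $\dim e^\perp\ge2$, equation \eqref{cod} with $X,Y\in e^\perp$ shows that $\operatorname{grad}F=-ae$ for some $a\in\R$. With $X\notin e^\perp$, it then gives $A=a$ on $e^\perp$. Hence $A=a\,\mathrm{Id}+ke^2$, where $k\ne0$. The vector $e$ is not null, or else $\tr A=0$ would give $a=0$ and $\rank A=1$.

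As $\dim V\ge3$, both $a$ and $\R e$ are determined by $A$, and so they do not depend on the point. Fix one such $e$ and $k$. At every point, $\operatorname{grad}(F+a\varphi)=0$ and $\operatorname{grad}\varphi\in\R e$. Consequently $\kappa''=2f(t)\,\mathrm{Id}+2k\varphi(t,r)e^2$, which is (C).

\subsection*{The case $d=2$}
We first recover two facts due to Olszak \cite{O}. For $u\in\D$ and $y\in\D^\perp$ we have $R(u,y)=0$, since $\D$ is parallel, and $W(u,y)=0$. Thus $u\wedge Py+Pu\wedge y=0$. As $\dim\D^\perp\ge3$, it follows that $Pu\in\R u$ for all $u\in\D$, and so $P=c$ on $\D$ for some $c$. Then $u\wedge(Py+cy)=0$ for all $u\in\D$, which means that $P=-c$ on $\D^\perp\supset\D$. Hence $c=0$, and $P$ takes values in $\D$.

Next, $\theta\in\Theta=\D$ by Lemma~\ref{alg}(d). So \eqref{bia} and Lemma~\ref{alg}(a) give $d^\nabla\!P=0$.

We now remove $P$ by a conformal change, adapting a device from \cite{DR07}. Define a connection in $\D\oplus\R$ by
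\[\nabla_X(\zeta,z)=\bigl(\nabla_X\zeta+zPX,\ dz(X)-g(\zeta,X)\bigr).\]
Its curvature sends $(\zeta,z)$ to
\[\bigl(R(X,Y)\zeta-g(\zeta,X)PY+g(\zeta,Y)PX-z\,d^\nabla\!P(X,Y),\ 0\bigr).\]
This vanishes, since $R=W+g\wedge P$ and both $W$ and $P$ annihilate $\D$. A local parallel section with $z>0$ has $\nabla z\in\D$ and $\nabla dz=-zP$.

By \eqref{conf}, the metric $\tilde g=z^{-2}g$ has $\tilde P=0$, and $\D$ is $\tilde g$-parallel. Its curvature $\tilde R=z^{-2}W$ is a multiple of $\omega\otimes\omega$, and so annihilates $\D$. Hence $\D$ is locally spanned by $\tilde g$-parallel fields $u,e$.

Apply Lemma~\ref{wave} to $\tilde g$ and $u$. The image of $e$ in $u^\perp/\R u=V$ is a constant null vector, again denoted by $e$. By \eqref{ppc}, $\kappa''$ is a nowhere-zero multiple of $e^2$. Thus $\kappa=H(t,r)$, with $H_{rr}\ne0$. Finally, $dz$ is a combination of $dt$ and $dr$, so that $z=z(t,r)$. This is (D).

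\subsection*{The case $d=0$}
Here $g$ is not locally symmetric. Every ECS manifold has $d\in\{1,2\}$, by \cite[Lemma 2.1(ii)]{DR09}. Therefore $\theta\ne0$ somewhere, and $\dim\Theta\in\{1,2\}$ by Lemma~\ref{alg}(d). We will show that $g$ is locally a product of a surface and a space of constant curvature. The condition $K+c\neq0$ then follows from $W\ne0$.

If $\Theta$ were a non-null line, it would be locally spanned by a parallel field $X$. Such a field is Killing and has $\nabla_XW=0$. Then $\theta(X)=0$, and so $\theta=0$ everywhere, a contradiction.

Let $\Theta$ be a nondegenerate plane. Then $g$ is locally a product, and $R=c\,u^2\wedge e^2+g\wedge B$ for a basis $u,e$ of $\Theta$. For $X\in\Theta$ and $Y\in\Theta^\perp$ we get $0=R(X,Y)=X\wedge BY+BX\wedge Y$. Varying $X$, we see that $BY\in\R Y$. So $B$ is scalar on $\Theta^\perp$, and the second factor has constant curvature by Schur's lemma.

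If $\Theta$ were a null plane, $u^2\wedge e^2$ would be traceless. Lemma~\ref{alg}(d) would then give $W=c\,u^2\wedge e^2$ and $d=2$.

In the remaining cases $\Theta\cap\Theta^\perp=\R u$ is a null parallel line. Write $W\equiv u^2\wedge h$, so that Lemma~\ref{line} applies, and put $E=u^\perp/\R u$. By Lemma~\ref{alg}(c), the restrictions of $h$ and $g$ to $u^\perp$ span a parallel subbundle.

The form $h(u,\cdot)$ is nonzero on $u^\perp$. Otherwise $h$ would descend to $E$, and we could make it traceless there by adding a multiple of $g$. Then $u^2\wedge h$ would be traceless and equal to $W$, giving $u\in\D$.

Suppose that $h(u,u)\ne0$. Then $S=\{y\in u^\perp:h(u,y)=0\}$ is parallel. It is a complement of $\R u$ in $u^\perp$, and hence nondegenerate of dimension $n-2$. So $g$ is locally a product. For $y,y'\in S$ we have $R(y,y')\in\Lambda^2S$, and \eqref{ryy} gives $R(y,y')=-2c\,y\wedge y'$. Again, the factor tangent to $S$ has constant curvature.

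It remains to exclude the possibility that $e=hu$ lies in $u^\perp\smallsetminus\R u$. In that case,
\begin{equation}\label{notr}
R(X,Y)\text{ never equals }u\wedge x\text{ with }x\in u^\perp\smallsetminus\R u .
\end{equation}
Indeed, $u\wedge x$ acts on the restriction of $h$ to $u^\perp$ by sending it to $x\odot e$, so we would have $x\odot e=\lambda h+\mu g$ on $u^\perp$. Evaluation on $u$ gives $\lambda=0$. But on $E$ the form $x\odot e$ has rank $1$ or $2$, while $\mu g$ has rank $0$ or $n-2\ge3$.

The class of $e$ spans a parallel line in $E$, and $\mathfrak{so}(E)$ preserves no line, as $\dim E\ge3$. Hence $c=0$ in \eqref{ryy}. By \eqref{notr}, $g(b,y)y'-g(b,y')y\in\R u$ for all $y,y'\in u^\perp$, and so $b\in\R u$. Now \eqref{ruy} gives $R(u',u)=u\wedge e$, contrary to \eqref{notr}. This completes the proof of Theorem~\ref{high}.\qed

\section{Proof of Theorem~\ref{four}}\label{pff}
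We recall some facts about oriented four-manifolds; see \cite[Chapter 1]{B}. After complexification they hold in every signature.

The bundle of complex $2$-forms is the orthogonal sum of parallel subbundles $\Lambda^\pm$. Under the commutator these are commuting copies of $\mathfrak{so}(3,\C)$. The self-adjoint curvature operator, given by $(\cR\alpha)(X,Y)=\ip{R(X,Y)}{\alpha}$, has the diagonal blocks $\cR^\pm=W^\pm+\Sc/12$. Moreover,
\begin{equation}\label{wedge}
\alpha\wedge\alpha'=\ip{\alpha}{\alpha'}\,\mu\qquad\text{whenever }\alpha'\in\Lambda^+,
\end{equation}
where $\mu$ is a nonzero constant multiple of the volume form.

Let $g$ be conformally recurrent, oriented locally so that $W^+\ne0$. Each $\alpha$ in the image of $\cR^+$ is the $\Lambda^+$ part of a combination of the operators $R(X,Y)$. Thus $\operatorname{ad}\alpha$ preserves $\C W^+$. Two cases arise, as in \cite{PP}.
\begin{enumerate}
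\item[(I)] The image contains a null $\alpha\ne0$. Then $\operatorname{ad}\alpha$ is nilpotent, and so annihilates $W^+$. Its kernel in the irreducible five-dimensional representation is spanned by $\alpha\otimes\alpha$. Hence $W^+\in\C\,\alpha\otimes\alpha$. Also $\Sc=0$, since otherwise $\cR^+$ would be onto, and every null element would have this property.
\item[(II)] The image is a non-null line. Then $\cR^+=(\Sc/4)\,\alpha\otimes\alpha$, with $\ip\alpha\alpha=1$ and $\Sc\ne0$.
\end{enumerate}
In both cases the line $\C\alpha$ is determined by $\C W^+$, and so is parallel. If $W^-\ne0$, the value of $\Sc$ forces $W^-$ to be in the same case as $W^+$.

A null element of $\Lambda^\pm$ is decomposable, and two planes arising in this way from $\Lambda^+$ and $\Lambda^-$ meet in a line. So (I) gives $d=2$ if $W^-=0$, and $d=1$ otherwise. In (II), $W$ is not nilpotent, and $d=0$ by Lemma~\ref{ols}.

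\subsection*{The case $d=0$}
Here $\alpha$ is parallel, and its square as an endomorphism is a nonzero scalar. If $W^-=0$, reality of $W$ implies that $\C\alpha$ contains a real parallel $J$ with $J^2=\pm1$. This is (c).

If $W^-\ne0$, we get parallel sections $\alpha^\pm$ of $\Lambda^\pm$. Their product is self-adjoint and traceless, and spans a conjugation-invariant line. This line contains a real parallel $J$ with $J^2=\pm1$. If $J^2=1$, we obtain (a). If $J^2=-1$, the complex-bilinear form $g-ig(J\cdot,\cdot)$ is parallel, hence holomorphic, and we obtain (b).

Conversely, if $\Lambda^+$ has a parallel unit section $\alpha$, the image of $\cR^+$ commutes with $\alpha$. Then $\cR^+=(\Sc/4)\,\alpha\otimes\alpha$, and $W^+$ is $\Sc$ times a nonzero parallel tensor. This applies to $\Lambda^+$ in (c). In (a) and (b) it applies to both $\Lambda^\pm$, because the complexified tangent bundle splits into two orthogonal parallel planes, and we may take the sum and difference of their area forms.

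\subsection*{The case $d=1$}
In Lemma~\ref{done} we now have $\dim V=2$, and $A^2$ is a nonzero scalar. If this scalar is positive, $A$ is diagonal in an orthonormal basis, and the condition on $\kappa''$ says that $\kappa_{12}=0$. If it is negative, a multiple of $A$ is a complex structure on $V$ with $\gamma=\operatorname{Re}dv^2$, and the condition says that $\kappa$ is harmonic in $v\in\C$. These are the two cases of (d). The converse follows from \eqref{pprec}.

\subsection*{The case $d=2$}
A metric with a null parallel plane has, locally, Walker's form $2\,dx^idp_i+Q_{ij}dx^idx^j$. Put $b_i=dp_i+\frac12Q_{ij}dx^j$, and choose the orientation so that $\Lambda^+$ is spanned by $\omega=dx^1\wedge dx^2$, $\omega''=dx^i\wedge b_i$ and $b_1\wedge b_2$. By \cite[Theorem 7.1 and its proof]{CGGV}, $W^-=0$ if and only if $Q_{ij}$ is as in (e), with no conditions on $T$ and with an extra term $X^k(x)p_kp_ip_j$. For such a metric, $\nabla\omega=a_i\,dx^i\otimes\omega$, where
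\[a_i=\tfrac12\,\partial Q_{ij}/\partial p_j=2X^kp_kp_i+2T_i^kp_k+\tfrac12(\tr T)p_i-\Gamma_{ij}^j .\]

The $\Lambda^+$ part of each curvature operator normalizes $\C\omega$, and so lies in the span of $\omega$ and $\omega''$. Thus $\cR^+\omega=0$, and the curvature $da$ of the line $\R\omega$, where $a=a_idx^i$, is a nonzero constant multiple of $\cR\omega''$. Hence $da$ is anti-self-dual if and only if $\cR^+$ is a multiple of $\omega\otimes\omega$. By (I), this is equivalent, where $W\neq0$, to $g$ being conformally recurrent with $\D$ the given plane.

By \eqref{wedge}, $da$ is anti-self-dual exactly when
\[\partial a_i/\partial p_i=0\quad\text{and}\quad h_1a_2=h_2a_1,\qquad\text{where }h_i=\partial_i-\tfrac12Q_{ik}\,\partial/\partial p_k .\]
The first equation reads $6X^kp_k+3\tr T=0$, so that $X=0$ and $\tr T=0$. Then $T^2$ is scalar, and the terms of the second equation that are quadratic in $p$ cancel. Its linear and constant terms are \eqref{tcond}.\qed

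\section{Compact manifolds}
\begin{theorem}\label{nocpt}
No compact four-manifold with nonzero parallel Weyl tensor has $d\ge1$. In particular, every four-dimensional ECS manifold is noncompact.
\end{theorem}
\begin{proof}
Suppose that $M$ is compact and $d\ge1$. Passing to a finite covering, we may assume $M$ oriented, with $W^+\ne0$. By Lemma~\ref{ols}, the image of $W$ lies in the totally null space $u\wedge u^\perp$. As $\Lambda^+$ is nondegenerate and three-dimensional, $W^+=\omega\otimes\omega$ for a null $\omega\in\Lambda^+$, unique up to sign. On a further covering, of degree at most two, $\omega$ is a global parallel section.

A partition of unity provides a section $\eta$ of $\Lambda^+$ with $\ip\omega\eta=1$. Put
\[\omega'=\eta-\tfrac12\ip\eta\eta\,\omega,\qquad\omega''=[\omega,\omega'].\]
Then $\omega'$ is null, $\ip\omega{\omega'}=1$, and $\omega''$ spans the orthogonal complement of $\omega$ and $\omega'$ in $\Lambda^+$. Since $\nabla_X\omega'$ is orthogonal to both $\omega$ and $\omega'$, there is a global complex $1$-form $\sigma$ with
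\[\nabla\omega'=\sigma\otimes\omega'',\qquad\nabla\omega''=\sigma\otimes[\omega,\omega''].\]
It follows that $d\omega'=\sigma\wedge\omega''$ and $[R(X,Y),\omega']=-d\sigma(X,Y)\,\omega''$.

On the other hand, the $\Lambda^+$ part of $R(X,Y)$ commutes with the parallel section $\omega$. It is therefore a multiple of $\omega$, namely $\ip{R(X,Y)}{\omega'}\,\omega$. So $[R(X,Y),\omega']=(\cR\omega')(X,Y)\,\omega''$, and $d\sigma=-\cR\omega'$.

Using \eqref{wedge} and $\ip{\omega'}{\omega'}=0$, we obtain
\[d(\sigma\wedge\omega')=d\sigma\wedge\omega'-\sigma\wedge\sigma\wedge\omega''=-\ip{W^+\omega'}{\omega'}\,\mu=-\mu .\]
The volume form is thus exact, which contradicts Stokes's theorem. The final clause follows since ECS manifolds have $d\in\{1,2\}$ \cite[Lemma 2.1(ii)]{DR09}.
\end{proof}

An ECS manifold with $d=1$ is Ricci-recurrent \cite{DR09}. One that is not Ricci-recurrent therefore has $d=2$, and its signature contains at least two pluses and two minuses. In the compact case, also $n\ge5$ by Theorem~\ref{nocpt}. There are no other restrictions on the dimension and signature.

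\begin{theorem}\label{cpt}
Let $n\ge5$, and let $N$ be the quotient of the three-dimensional Heisenberg group by its integer lattice. In every signature with at least two pluses and two minuses, $N\times T^{n-3}$ carries an ECS metric which is not Ricci-recurrent.
\end{theorem}
\begin{proof}
Fix $\varepsilon=\pm1$ and a constant metric $\gamma'$, of any signature, on $\R^{n-5}$. Let $t,r,w,s,p$ be the coordinates on $\R^5$, and put $\chi=\cos2\pi t\,\cos2\pi r$. On $\R^5\times\R^{n-5}$ define
\[\tilde g=dt\,ds+dr\,dp+\varepsilon\bigl[(dw+r\,dt)^2+(2\pi)^{-2}\chi\,dt^2\bigr]+\gamma',\]
and let $g=z^2\tilde g$, where $z=(\frac32-\chi)^{1/4}$. This realizes all the stated signatures.

The metric $g$ is invariant under translations in $s$, $p$ and $\R^{n-5}$, and under the maps
\[(t,r,w)\mapsto(t+k,\ r+l,\ w-lt+m),\qquad k,l,m\in\mathbf{Z}.\]
Hence it descends to $N\times T^{n-3}$.

In the coordinates
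\[\bar w=w+\tfrac12rt,\qquad\bar s=s+\varepsilon(r\bar w-\tfrac12r^2t),\qquad\bar p=p+\varepsilon(\tfrac14rt^2-t\bar w),\]
we have $\tilde g=H\,dt^2+dt\,d\bar s+\gamma$, where
\[\gamma=dr\,d\bar p+\varepsilon\,d\bar w^2+\gamma',\qquad H=\varepsilon\bigl[\tfrac34r^2+(2\pi)^{-2}\chi\bigr].\]
Since $dr$ is $\gamma$-null, $g$ is of type (D). Also $H_{rr}=\varepsilon z^4$, so that $W$ is parallel and nonzero by \eqref{wd}.

The metric $\tilde g$ is Ricci-flat, and $dt,dr$ are $\tilde g$-parallel. By \eqref{conf}, the tensor $P$ of $g$ is $z$ times the Hessian of $1/z$ in the variables $t,r$. It is traceless, and so the Ricci tensor equals $(n-2)P$. As a form in $dt,dr$, the tensor $P$ is negative definite at $(t,r)=(0,0)$ and positive definite at $(\frac12,0)$. Thus $P$ is not parallel, and $g$ is an ECS metric.

Suppose that $g$ is Ricci-recurrent. Write $P\wedge P=\delta\,\omega\otimes\omega$, with $\omega$ as in \eqref{wd}. Where $\delta\ne0$, we have $\rank P=2$ and $\nabla P=\xi\otimes P$ for some $1$-form $\xi$. There, $d^\nabla\!P=0$ gives $\xi\wedge P=0$, and so $\xi=0$. Hence $\delta$ is locally constant on the nonempty set where it is nonzero. By continuity that set is the whole manifold, and $P$ is parallel, a contradiction.
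\end{proof}

\section*{Appendix I: Proof of Lemma~\ref{alg}}
We use the following variant of a lemma of Kulkarni \cite{K}.
\begin{enumerate}
\item[$(*)$] Let $\phi$ be a vector-valued $p$-form on a subspace $K$, where $p\in\{1,2\}$ and $\dim K\ge p+2$. If $g\wedge\phi=0$ on $K$, then $\phi=0$.
\end{enumerate}
The hypothesis says that
\[\sum_j(-1)^je_j\wedge\phi(e_0,\dots,\hat e_j,\dots,e_p)=0\]
for all $e_0,\dots,e_p\in K$. Take these vectors from a basis of $K$, and multiply by $e_1\wedge\dots\wedge e_p$. We see that $\phi(e_1,\dots,e_p)$ lies in the span of $e_0,\dots,e_p$. There are at least two choices of $e_0$, so it lies in the span of $e_1,\dots,e_p$.

For $p=1$ we may thus write $\phi(e_i)=c_ie_i$, and the equation gives $c_i+c_j=0$ for $i\ne j$. For $p=2$ we write $\phi(e_i,e_j)=c_{ij}e_i-c_{ji}e_j$, and get $c_{il}+c_{jl}=0$ for distinct $i,j,l$. In both cases at least three indices are available for $i$ and $j$, and all coefficients vanish. This proves $(*)$, and with it (a).

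For (b), restrict $u\wedge W=g\wedge C$ to $K=u^\perp$. By $(*)$, $C$ vanishes on $K$, so that $C=u\wedge B$ for some $2$-tensor $B$. As the cyclic sum of $C$ is zero, the skew part of $B$ is divisible by $u$. Subtracting a tensor $u\otimes b$, we may assume that $B$ is symmetric. The curvature tensor $S=W+g\wedge B$ then has $u\wedge S=0$. Hence $S=u^2\wedge h$, with $h=S(u',\cdot,u',\cdot)$ for any $u'$ such that $g(u,u')=1$.

For (c), let $u^2\wedge h=g\wedge B$. By $(*)$, $B$ annihilates $u^\perp$, and so $B=cu^2$. Thus $u^2\wedge(h-cg)=0$, which is equivalent to $h=cg$ on $u^\perp$. These steps can be reversed.

For (d), write $W\equiv u^2\wedge h\equiv e^2\wedge h'$, so that $u^2\wedge h-e^2\wedge h'=g\wedge B$. Apply $(*)$ to $K=u^\perp\cap e^\perp$, which has dimension at least $3$. We get $B=au^2+b\,u\odot e+a'e^2$.

Choose $X\in e^\perp$ and $Y\in u^\perp$ with $g(u,X)=g(e,Y)=1$. Evaluation on $(X,k,Y,k')$, for $k,k'\in K$, gives $b\,g(k,k')=0$. Since $\dim K>\dim K^\perp$, the space $K$ is not null, and so $b=0$. Therefore
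\[u^2\wedge(h-ag)=e^2\wedge(h'+a'g).\]
The values of this self-adjoint operator on $2$-forms are divisible by both $u$ and $e$. It thus equals $c\,u^2\wedge e^2$, and $c\ne0$ because $W\ne0$.

Finally, if $u,e,e'\in\Theta$ were independent, (c) would make $ce^2-c'e'^2$ a multiple of $g$ on $u^\perp$, with $cc'\ne0$. This is impossible: on $u^\perp$ the former has rank $2$, while $g$ has rank at least $3$.\qed

\section*{Appendix II: Proof of Lemma~\ref{wave}}
Write $u=dt$, locally. By pair symmetry, the curvature of $u^\perp/\R u$ vanishes. Choose orthonormal sections $e_i$ of $u^\perp$, with $g(e_i,e_i)=\varepsilon_i$, whose classes form a parallel basis. Then $\nabla e_i=\beta_i\otimes u$ for some $1$-forms $\beta_i$, and $R(X,Y)e_i=-d\beta_i(X,Y)u$.

By hypothesis, $\beta_i$ is closed on the levels of $t$. Adding a multiple of $u$ to $e_i$, we may assume that $\beta_i=b_i\,dt$. Now $\nabla e_i$ is symmetric, and $e_i=dx^i$ for some functions $x^i$.

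Let $u'$ be the null field orthogonal to all $e_i$ with $g(u,u')=1$. Then
\[g=2\,dt\,u'+\sum_i\varepsilon_i(dx^i)^2,\qquad\nabla u'=-\sum_i\varepsilon_ib_i\,dt\otimes dx^i .\]
So $u'$ is closed on the levels of $t$, and $2u'=ds+\kappa\,dt$ for some functions $s,\kappa$. The functions $t,s,x^i$ are coordinates, and $u=2\,\partial/\partial s$ is a Killing field. Hence $\kappa$ does not depend on $s$, which gives \eqref{pp}.

For the last clause, let the given point have $(t,v)=(t_0,v_0)$. Solve $2\ddot w=\operatorname{grad}\kappa(t,w)$ with $w(t_0)=v_0$, and choose $c(t)$ with $\dot c=\kappa(t,w)+\ip{\dot w}{\dot w}$. In the coordinates $\bar v=v-w(t)$ and $\bar s=s+2\ip{\dot w}{\bar v}+c(t)$, the metric again has the form \eqref{pp}, with $\kappa$ replaced by
\[\kappa(t,\bar v+w)-\kappa(t,w)-2\ip{\ddot w}{\bar v}.\]
This function and its gradient vanish at $\bar v=0$.\qed

\end{document}
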